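\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\bm}{\mathbf m}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\nq}{\mathbb Q}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\cv}{c^{1/r}}
\newcommand{\KdV}{\mathrm{KdV}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\addtocounter{section}{-1}
\title[Higher Spin Curves and the Lax Equation]
{Higher Spin Curves of Genus Zero and the Lax Equation}
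\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jarvis, Kimura, and Vaintrob
that the genus-zero $r$-spin intersection numbers, with all
descendants, form the potential of the semiclassical $\KdV_r$
hierarchy. If one marked point is allowed to have type $-1$, then one
of the associativity equations is already a Lax equation, and a
comparison of degrees identifies its Hamiltonians. The same equation
yields the axiom on forgetting tails and the isomorphism with the
Frobenius manifold of the singularity $A_{r-1}$. The proof needs no
reconstruction theorem and no prior knowledge of the solutions of the
hierarchy.
\end{abstract}
\maketitle

\section{Introduction}

Intersection theory on the moduli spaces of stable curves is governed
by the Korteweg-de Vries hierarchy, as predicted by Witten \cite{W1}
and proved by Kontsevich \cite{Ko}. Witten \cite{W2} also proposed that
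the Gelfand-Dickey hierarchy $\KdV_r$ plays the same role for curves
with an $r$-th root of the canonical bundle. After Jarvis \cite{J1,J2}
had constructed the moduli spaces of these $r$-spin curves, Jarvis,
Kimura, and Vaintrob \cite{JKV} formulated the conjecture through five
axioms for a virtual class. Their main theorem says that in genus zero
such a class exists, and that its large phase space potential $\Phi_0$
equals the potential $\Psi_0$ of the semiclassical limit of $\KdV_r$.
The later proof of the conjecture in all genera by Faber, Shadrin, and
Zvonkine \cite{FSZ} takes the genus-zero case as an input. The purpose
of this paper is to give a simpler proof of that case
(Theorem~\ref{thm:main}).

The proof in \cite{JKV} compares two series that are studied
separately. A relation in the Picard group of the moduli space gives
all the four-point numbers. An induction with the associativity (WDVV)
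equations shows that these numbers determine $\Phi_0$. The link with
the hierarchy is then supplied by computations in \cite{W2}.
Pandharipande, Pixton, and Zvonkine \cite[\S1.2]{PPZ} gave a short form
of the induction, which needs only one four-point number, but the
work on the side of the hierarchy remains.

Our tool is the extended theory, in which one marked point has type
$-1$. It first appeared in \cite{JKV2}. Buryak, Clader, and Tessler
\cite{BCT} proved its recursion relations and, using Witten's
conjecture, identified its potential with the genus-zero part of a wave
function of $\KdV_r$. In particular, they found that one derivative of
this potential is the symbol of the Lax operator. The work closest to
ours is that of Buryak \cite[\S4]{Bu}, who derived the metric and
multiplication of the $A_{r-1}$ Frobenius manifold directly from the
associativity equations of the extended theory. That argument concerns
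primary insertions. To pass from it to the equality $\Phi_0=\Psi_0$, one
still needs the theory which identifies the descendant potential of
$A_{r-1}$ with $\Psi_0$ \cite{DVV,Kr,Du}. Associativity equations of
this kind are also called open WDVV equations. Their solutions are
constructed from a given superpotential in \cite{Al,Ma}, and a possible
connection with Lax descriptions is noted in \cite[\S4]{BB}.

Our observation is that nothing further is needed if one keeps a
descendant in Buryak's equation. The extended intersection numbers
define polynomials $P_1,P_2,\dots$ in a variable $p$, with coefficients
depending on the small phase space coordinates $T_1,\dots,T_{r-1}$.
With $L=rP_r$, the equation reads
\[
\frac{\partial P_k}{\partial p}\frac{\partial L}{\partial T_l}
-\frac{\partial L}{\partial p}\frac{\partial P_k}{\partial T_l}
=\sum_{j=1}^{r-1}
\frac{\partial^3\Phi_0}{\partial T_k\,\partial T_l\,\partial T_{r-j}}\,
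\frac{\partial L}{\partial T_j}.
\]
The left side is a Poisson bracket. The right side has degree at most
$r-2$ in $p$, which forces $P_k$ to be a multiple of $(L^{k/r})_+$. The
chain rule then turns the identity into the $k$-th equation of the
hierarchy. Thus the relation in the Picard group, the reconstruction of
the correlators, and the analysis of $\Psi_0$ all drop out of the
proof. The case $k=1$ even gives the axiom on forgetting tails, so we
never have to study how a spin structure behaves under stabilization.

We take from the literature only the construction of the moduli spaces
and three standard facts about $\M_{0,n}$. Everything else is proved
here, including the properties of the extended theory that we need.

In the first section we state these background facts. In the second we
recall the axioms and define the extended class. In the third we derive
the recursion relations and the identity above, and in the fourth we
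determine the polynomials $P_k$. In the fifth section we verify the
axioms and pass to the large phase space. Finally, in the sixth section
we prove the generalized Witten conjecture in genus zero.

\section{The moduli space of $r$-spin curves}\label{sec:moduli}

In this section we list the results that will be used without proof.
We fix $r\ge2$ and work over $\nc$. All curves have genus zero, and
cohomology has rational coefficients.

\subsection{Stable curves}

A partition $I\sqcup J$ of $\{1,\dots,n\}$ with $|I|,|J|\ge2$ defines a
boundary divisor
$\Delta_{I|J}\cong\M_{0,|I|+1}\times\M_{0,|J|+1}$ of $\M_{0,n}$. Let
$\psi_i$ be the first Chern class of the $i$-th cotangent line, and let
$\phi:\M_{0,n+1}\to\M_{0,n}$ forget the last point. The following facts
are standard; see \cite{Ke} for the first and \cite{W1} for the others.
\begin{enumerate}
\item[\bf M1.] The boundary divisors generate the ring
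$H^\bullet(\M_{0,n})$. Hence, by Poincar\'e duality, a class of less
than top degree is zero if it restricts to zero on each of them.
\item[\bf M2.] $\psi_1=\sum_{1\in I,\ 2,3\in J}[\Delta_{I|J}]$.
\item[\bf M3.] $\phi_*(\psi_1^{a_1}\cdots\psi_n^{a_n})=
\sum_{i:\,a_i>0}\psi_1^{a_1}\cdots\psi_i^{a_i-1}\cdots\psi_n^{a_n}$.
\end{enumerate}

\subsection{Higher spin curves}

For $n\ge3$ and $\bm=(m_1,\dots,m_n)\in\nz^n$, let $\M_{0,n}^{1/r,\bm}$
be the stack of stable $r$-spin curves of type $\bm$. Its construction
\cite{J1,J2}, which is reviewed in \cite[\S1]{JKV}, provides the
following.
\begin{enumerate}
\item[\bf S1.] The stack is empty unless $r$ divides $2+\sum m_i$. In
that case it is a smooth, proper Deligne-Mumford stack with generic
automorphism group $\mu_r$ and coarse moduli map
$\rho:\M_{0,n}^{1/r,\bm}\to\M_{0,n}$. So $\rho^*$ is an isomorphism on
cohomology, and $\rho_*\rho^*=1/r$.

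\item[\bf S2.] The pullback $\pi:\mathcal C\to\M_{0,n}^{1/r,\bm}$ of
the universal stable curve, with its sections $p_i$, carries a flat
family $\ce$ of rank-one, torsion-free sheaves, called the
\emph{root}. There is a map
$\ce^{\otimes r}\to\omega_\pi(-\sum m_ip_i)$, which is an isomorphism
where $\ce$ is locally free. Replacing $\ce$ by $\ce(p_i)$ identifies
the stack with the one in which $m_i$ is replaced by $m_i-r$.

\item[\bf S3.] Let a node $q$ divide a spin curve into subcurves $X'$
and $X''$. The restrictions $\ce'$ and $\ce''$ of $\ce$, modulo
torsion, are the roots of spin structures on $X'$ and $X''$, of some
types $m'$ and $m''$ at $q$. Either $m',m''\ge0$, $m'+m''=r-2$, and
$\ce=\ce'\oplus\ce''$ (a \emph{Neveu-Schwarz} node), or $m'=m''=-1$ and
$\ce$ is locally free at $q$ (a \emph{Ramond} node). The same holds for
the universal family over a reduced boundary divisor.

\item[\bf S4.] A spin structure also includes compatible $d$-th roots
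$\ce_d$ for all $d\mid r$, with $\ce_r=\ce$. An element $\zeta\in\mu_r$
acts on $\ce_d$ by $\zeta^{r/d}$. At a node, $\ce_d$ is locally free if
$d\mid m'+1$, and otherwise it splits as above.
\end{enumerate}
The last fact is needed only for the constant in Axiom~3 below.

If $m_i=-1$, then the $r$-th power of $\ce|_{p_i}$ is
$\omega_\pi(p_i)|_{p_i}$, which the residue trivializes. Therefore
\begin{equation}\label{eq:torsion}
c_1(\ce|_{p_i})=0\qquad\text{if } m_i=-1 .
\end{equation}

\section{Virtual classes}

In this section we state the axioms of \cite[\S4.1]{JKV} in genus zero,
and we define the class that will satisfy them.

\subsection{Axioms for the virtual class}

A \emph{decorated stable graph} $\Gamma$ of genus zero is a forest with
tails, in which every vertex $v$ has valence $n(v)\ge3$ and every
half-edge has a mark in $\{0,\dots,r-1\}$. The two marks on an edge $e$
satisfy $m_e^++m_e^-\equiv r-2\pmod r$, a Ramond node being marked
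$(r-1,r-1)$. Put $l_e=\gcd(m_e^++1,r)$. For connected $\Gamma$, let
$\M_\Gamma^{1/r}$ be the closure of the locus of spin curves with graph
$\Gamma$. In general, take the product over the components of $\Gamma$.
If this stack is nonempty, it has a coarse moduli map $\rho$ to
$\M_\Gamma=\prod_v\M_{0,n(v)}$.

\begin{df}
A \emph{genus-zero $r$-spin virtual class} assigns a class
$\cv_\Gamma\in H^\bullet(\M_\Gamma^{1/r})$ to each such graph, subject
to the axioms below. For a graph with one vertex the class is written
$\cv_{0,n}(\bm)$, and it has degree $2D$, where
\begin{equation}\label{eq:D}
D=\frac1r\Bigl(2+\sum m_i\Bigr)-1 .
\end{equation}
\begin{description}
\item[Axiom 1] If $\Gamma$ is connected and its tails are marked by
$\bm$, then $\cv_\Gamma$ is $\prod_e(r/l_e)$ times the restriction of
$\cv_{0,n}(\bm)$. The class of a disjoint union is the tensor product
of the classes of its components.
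\item[Axiom 2] If $\pi_*\ce=0$, then
$\cv_{0,n}(\bm)=c_D((R^1\pi_*\ce)^\vee)$.
\item[Axiom 3] Let $\widetilde\Gamma$ be obtained by cutting all the
edges of $\Gamma$, and let
$\nu:\M_\Gamma^{1/r}\to\M_{\widetilde\Gamma}^{1/r}$ be the map given by
normalization. Then
$\nu_*\cv_\Gamma=r^{|E(\Gamma)|}\cv_{\widetilde\Gamma}$, where
$E(\Gamma)$ is the set of edges.
\item[Axiom 4] If a tail is marked $r-1$, then $\cv_\Gamma=0$.
\item[Axiom 5] If removing a tail marked $0$ from $\widehat\Gamma$
leaves a stable graph $\Gamma$, then $\cv_{\widehat\Gamma}$ is the
pullback of $\cv_\Gamma$ under the forgetful map.
\end{description}
\end{df}

The fiber product that appears in Axiom~3 of \cite{JKV} is
$\M_\Gamma^{1/r}$ itself in genus zero, because
$\M_{\widetilde\Gamma}=\M_\Gamma$.

\subsection{The extended class}

Call $\bm$ \emph{admissible} if $-1\le m_i\le r-1$ for all $i$, and at
most one $m_i$ equals $-1$. The statements of this subsection are known
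\cite{JKV,JKV2,BCT}. We include proofs, arranged so that one exact
sequence covers both kinds of node.

\begin{lm}\label{lm:concave}
On a spin curve $X$ of admissible type, $H^0(X,\ce)=0$.
\end{lm}

\begin{proof}
If $X$ is smooth, then $\deg\ce=-(2+\sum m_i)/r<0$. Otherwise divide
$X$ at a node as in S3, so that $X'$ contains no marked point of type
$-1$. Consider the exact sequence
\begin{equation}\label{eq:node}
0\longrightarrow\cf\longrightarrow\ce\longrightarrow\ce'
\longrightarrow0 .
\end{equation}
The kernel $\cf$ is $\ce''$ at a Neveu-Schwarz node and $\ce''(-q)$ at
a Ramond node. In both cases it is a root on $X''$ of type $r-2-m'$ at
$q$, where $-1\le m'\le r-2$. So $\cf$ and $\ce'$ have admissible
types, and we conclude by induction on the number of components.
\end{proof}

For admissible $\bm$, it follows that $R^1\pi_*\ce$ is a vector bundle
of rank $D$, compatible with base change. Define
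$w(\bm)\in H^{2D}(\M_{0,n})$ by
\[
\rho^*w(\bm)=c_D\bigl((R^1\pi_*\ce)^\vee\bigr),
\]
and put $w(\bm)=0$ if the stack is empty. Since $\M_{0,3}$ is a point,
\begin{equation}\label{eq:three}
w(m_1,m_2,m_3)=\delta_{m_1+m_2+m_3,\,r-2}.
\end{equation}

\begin{prop}\label{prop:split}
Let $\bm$ be admissible.
\begin{enumerate}
\item If $m_i\ge0$ for all $i\in I$, then
\[
w(\bm)|_{\Delta_{I|J}}=
\sum_{m=-1}^{r-2}w(\bm_I,m)\otimes w(r-2-m,\bm_J).
\]
\item If all $m_i\ge0$ and some $m_i=r-1$, then $w(\bm)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the divisibility condition in S1, both sides vanish if the stack
is empty, and otherwise only the term $m=m'$ can be nonzero. Over the
boundary divisor, \eqref{eq:node} and Lemma~\ref{lm:concave} give an
exact sequence of vector bundles
\[
0\to R^1\pi_*\cf\to R^1\pi_*\ce\to R^1\pi_*\ce'\to0 .
\]
Take the top Chern classes of the duals.

(2) The root $\ce(p_i)$ has admissible type, so the lemma gives an
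exact sequence of vector bundles
\[
0\to\ce(p_i)|_{p_i}\to R^1\pi_*\ce\to R^1\pi_*\ce(p_i)\to0 .
\]
The line bundle on the left has $c_1=0$ by \eqref{eq:torsion}.
\end{proof}

We need one four-point number, which is \cite[Lemma~3.8]{BCT}.

\begin{lm}\label{lm:four}
$\int_{\M_{0,4}}w(-1,r-1,r-1,1)=-1/r$.
\end{lm}

\begin{proof}
The sheaf $\ce^+=\ce(p_2+p_3)$ is a root of
$\ck=\omega_\pi(p_1+p_2+p_3-p_4)$. Both sheaves are trivial on a smooth
fiber. On a singular fiber $X'\cup X''$ with $p_4\in X'$, divisibility
gives $(m',m'')=(r-2,0)$. There
$\ce^+=\co_{X'}(-1)\oplus\co_{X''}$, and $\ck$ has degrees $(-1,1)$.
Thus both sheaves have $h^0=1$ and $h^1=0$ on every fiber, and
$N=\pi_*\ce^+$ and $\pi_*\ck$ are line bundles. The map
$N^{\otimes r}\to\pi_*\ck$ is an isomorphism, because a nonzero section
of $\ce^+$ on a fiber has nonzero $r$-th power.

We have exact sequences
\begin{gather*}
0\to N\to\ce^+|_{p_2}\oplus\ce^+|_{p_3}\to R^1\pi_*\ce\to0,\\
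0\to\pi_*\ck\to\pi_*\omega_\pi(p_1+p_2+p_3)\to\omega_\pi|_{p_4}\to0 .
\end{gather*}
By \eqref{eq:torsion}, the first gives $\rho^*w=c_1(N)$. Residues
trivialize the middle term of the second, so $r\,c_1(N)=-\rho^*\psi_4$.
Finally, $\int_{\M_{0,4}}\psi_4=1$.
\end{proof}

\section{Intersection numbers and recursion relations}

In this section we introduce two potentials and derive the
associativity equation on which the proof rests.

\subsection{The potentials}

We record a point of type $m\in\{0,\dots,r-1\}$ carrying the class
$\psi^a$ by the single index
\[
k=ra+m+1\ge1,
\]
and we write $T_k$ for the variable $t_a^m$ of \cite{JKV}. The index
$k=0$ stands for $m=-1$ and $a=0$. For indices of which at most one is
zero, set
\[
\cor{k_1,\dots,k_n}=\int_{\M_{0,n}}w(\bm)\,\psi_1^{a_1}\cdots\psi_n^{a_n}.
\]
This number vanishes unless $D+\sum a_i=n-3$, that is, unless
\begin{equation}\label{eq:dim}
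k_1+\dots+k_n=(r+1)(n-2).
\end{equation}
Summing over all $k_i\ge1$, define
\begin{align*}
F&=\sum_{n\ge3}\frac1{n!}\sum\cor{k_1,\dots,k_n}\,T_{k_1}\cdots T_{k_n},\\
G&=\sum_{n\ge2}\frac1{n!}\sum\cor{0,k_1,\dots,k_n}\,T_{k_1}\cdots T_{k_n}.
\end{align*}
We write $\partial_k=\partial/\partial T_k$, and subscripts on $F$ and
$G$ denote these derivatives. By Proposition~\ref{prop:split}(2),
\begin{equation}\label{eq:ramond}
F_k=0\qquad\text{if } r\mid k .
\end{equation}

Axiom~2 forces $\cv_{0,n}(\bm)=\rho^*w(\bm)$. The correlators in the
generalized Witten conjecture are the integrals
$r\int\cv_{0,n}(\bm)\prod\psi_i^{a_i}$ over $\M_{0,n}^{1/r,\bm}$, and by
S1 they agree with ours. Hence $F$ is the large phase space potential
$\Phi_0$ of \cite{JKV}.

\subsection{Topological recursion relations}

\emph{From now on, sums over $j$ run from $1$ to $r-1$.} The first two
relations below are those of \cite{JKV} and \cite{BCT}. The third is
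derived from the second as in \cite[\S4]{Bu}, but we do not restrict it
to primary indices.

\begin{prop}
For all $k,l,h\ge1$,
\begin{align}
F_{k+r,l,h}&=\sum_jF_{k,r-j}\,F_{j,l,h},\label{eq:trrF}\\
G_{k+r,l}&=\sum_jF_{k,r-j}\,G_{j,l}+G_k\,G_{r,l},\label{eq:trrG}\\
G_{k,r}\,G_{l,r}&=\sum_jF_{k,l,r-j}\,G_{j,r}+G_{k,l}\,G_{r,r}.
\label{eq:wdvv}
\end{align}
\end{prop}

\begin{proof}
In a correlator $\cor{k+r,l,h,\dots}$ or $\cor{k+r,l,0,\dots}$, replace
one factor $\psi_1$ by the sum in M2, and apply
Proposition~\ref{prop:split}(1). The two branches of the node receive
the indices $(r-j,j)$ with $1\le j\le r-1$, or else $(0,r)$. For the
first correlator the last choice contributes nothing, by
\eqref{eq:ramond}. This proves \eqref{eq:trrF} and \eqref{eq:trrG}.

Now substitute \eqref{eq:trrG} into both sides of
$\partial_rG_{k+r,l}=\partial_lG_{k+r,r}$. The terms with third
derivatives of $G$ cancel. Since $F_r=0$, what remains is
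\eqref{eq:wdvv}.
\end{proof}

\section{The Lax function}\label{sec:lax}

In this section we show that \eqref{eq:wdvv} produces fractional powers
of a polynomial.

A bar denotes restriction to $T_k=0$ for all $k>r$, performed after
differentiation. Put
\[
A=\nq[T_1,\dots,T_{r-1}],\qquad p=-T_r/r ,
\]
and give $T_i$ the weight $r+1-i$ for $1\le i\le r$. Then $p$ has
weight $1$, and the generators of $A$ have weights at least $2$. By
\eqref{eq:dim} and \eqref{eq:ramond}, $\Fb_{k,l}\in A$ and
$\Gb_k\in A[p]$ are homogeneous polynomials of weights $k+l$ and $k$.

\begin{df}
For $k\ge1$ let $P_k=-\frac1r\Gb_k$. The \emph{Lax function} is
$L=rP_r$.
\end{df}

Let a prime denote $\partial/\partial p=-r\partial_r$. Then
\begin{equation}\label{eq:mixed}
P_k'=\Gb_{k,r}\quad(k\ge1),\qquad
\partial_lL=-P_l'\quad(1\le l<r).
\end{equation}
For $k\ge1$ and $1\le l<r$, equation \eqref{eq:wdvv} therefore becomes
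\begin{equation}\label{eq:key}
P_k'\,\partial_lL-L'\,\partial_lP_k=\sum_j\Fb_{k,l,r-j}\,\partial_jL .
\end{equation}

We first find the leading coefficients. For $k=ra+m+1\ge1$ put
\begin{equation}\label{eq:kappa}
\kappa_k=\frac{(-r)^a}{(m+1)(r+m+1)\cdots(ra+m+1)} .
\end{equation}

\begin{lm}\label{lm:lead}
The coefficient of $p^k$ in $P_k$ is $\kappa_k$.
\end{lm}

\begin{proof}
Set $T_1=\dots=T_{r-1}=0$ throughout the proof, so that $P_k$ becomes a
multiple of $p^k$. By \eqref{eq:three} and Lemma~\ref{lm:four},
\[
P_1'=\cor{0,1,r}=1,\qquad P_2'=\cor{0,2,r,r}\,T_r=p .
\]
Let $k<r$. By \eqref{eq:three} and \eqref{eq:dim}, we have
$\Fb_{k,2,r-j}=\delta_{j,k+1}$ and $\Gb_{k,2}=\delta_{r,k+1}$. So
\eqref{eq:wdvv} with $l=2$ reads $pP_k'=P_{k+1}'$, and $P_k=p^k/k$ for
$k\le r$. Finally, \eqref{eq:trrG} with $l=r$ reads
$P_{k+r}'=-rp^{r-1}P_k$, which matches the recursion
$(k+r)\kappa_{k+r}=-r\kappa_k$.
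\end{proof}

In particular, $L$ is monic of degree $r$. It has no term in $p^{r-1}$,
because $A$ has no nonzero element of weight $1$. Let
$z=L^{1/r}=p+O(p^{-1})$ be its $r$-th root in $A((p^{-1}))$; it is
homogeneous of weight $1$. For a Laurent series $Q$ in $p^{-1}$, let
$Q_+$ be its polynomial part and $\res Q$ its coefficient of $p^{-1}$.

The next proof is the Poisson bracket form of the classical argument
that describes all Lax partners of a differential operator
(cf.~\cite{Wi}).

\begin{prop}\label{prop:powers}
For every $k\ge1$ we have $P_k=\kappa_k(L^{k/r})_+$.
\end{prop}

\begin{proof}
Expand $P_k=\sum_{i\le k}c_iz^i$, where $c_i\in A$ has weight $k-i$ and
$c_k=\kappa_k$. For $l<r$, the derivation
$Q\mapsto Q'\partial_lL-L'\partial_lQ$ kills $L$, and hence kills $z$.
So the left side of \eqref{eq:key} equals
\[
-L'\sum_{i\le k}(\partial_lc_i)\,z^i .
\]
The right side has degree at most $r-2$ in $p$, while $L'$ has degree
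$r-1$. Therefore $\partial_lc_i=0$ for all $i\ge0$ and all $l<r$. For
$0\le i<k$, the element $c_i$ is then a constant of positive weight, so
it is zero. Thus $P_k=\kappa_kz^k+O(p^{-1})$.
\end{proof}

\begin{prop}\label{prop:flat}
For $1\le j<r$,
\[
\Fb_{1,j}=T_{r-j}=-\frac rj\res L^{j/r}.
\]
\end{prop}

\begin{proof}
All three expressions lie in $A$ and have no constant term, so it is
enough to compare their derivatives $\partial_l$ for $l<r$.

Since $P_1=p$, equation \eqref{eq:key} for $k=1$ reads
$\partial_lL=\sum_j\Fb_{1,l,r-j}\,\partial_jL$. The polynomials
$-\partial_jL=P_j'$ are monic of degrees $j-1$, hence independent over
$A$. So $\Fb_{1,l,r-j}=\delta_{j,l}$, which gives the first equality.

The second is the usual residue computation for flat coordinates
\cite{DVV}. By \eqref{eq:mixed} and Proposition~\ref{prop:powers},
$-\partial_lL=z^{l-1}z'+O(p^{-2})$. Since $j<r$, we obtain
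\[
\partial_l\Bigl(-\frac rj\res z^j\Bigr)
=-\res\bigl(z^{j-r}\partial_lL\bigr)
=\res\bigl(z^{j+l-r-1}z'\bigr)=\delta_{j+l,r}.\qedhere
\]
\end{proof}

\begin{ex}
For $r=3$ the two propositions give $L=p^3-T_2p-T_1$ and
$P_2=p^2/2-T_2/3$. Then \eqref{eq:key} with $k=l=2$ gives
$\Fb_{2,2,2}=T_2/3$. So $\int w(1,1,1,1)=1/3$, in agreement with
\cite[Proposition~6.1]{JKV}.
\end{ex}

\section{The genus-zero large phase space potential}

In this section we draw the consequences of the equality
$\Fb_{1,j}=T_{r-j}$.

\subsection{Verification of the axioms}

\begin{lm}\label{lm:forget}
If $n\ge3$ and $0\le m_i\le r-1$ for all $i$, then
$w(\bm,0)=\phi^*w(\bm)$.
\end{lm}

\begin{proof}
Both classes have degree $2D$. Suppose that $D\ge n-2=\dim\M_{0,n+1}$.
Then $w(\bm)=0$, and $w(\bm,0)$ is determined by its integral. This
integral is a derivative of order $n-1\ge2$ of the linear function
$\Fb_{1,m_1+1}$, so it vanishes.

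If $D<n-2$, then by M1 it is enough to compare the classes on each
divisor $\Delta_{I|J}$, where we take $n+1\in I$. We use
Proposition~\ref{prop:split}. If $|I|=2$, the divisor is a section of
$\phi$, and by \eqref{eq:three} both classes restrict to $w(\bm)$. If
$|I|>2$, then $\phi$ acts on the divisor by forgetting a point of the
first factor. The terms with $m=-1$ vanish, and the other terms agree
by induction on $n$.
\end{proof}

\begin{thm}\label{thm:class}
There is a unique genus-zero $r$-spin virtual class. It is given by
$\cv_{0,n}(\bm)=\rho^*w(\bm)$ and Axiom~1.
\end{thm}

\begin{proof}
By Lemma~\ref{lm:concave}, Axioms 1 and 2 hold for this choice and for
no other. Let $\M_\Gamma^{1/r}$ be nonempty, and let $\bm_v$ list the
marks at a vertex $v$. Repeated use of Proposition~\ref{prop:split}
gives
\[
\cv_\Gamma=\prod_e\frac r{l_e}\cdot\rho^*\bigotimes_vw(\bm_v),
\]
where both sides are zero if some edge is Ramond. Axioms 4 and 5 now
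follow from Proposition~\ref{prop:split}(2) and Lemma~\ref{lm:forget}.

The formula also shows that
$\cv_\Gamma=\prod_e(r/l_e)\,\nu^*\cv_{\widetilde\Gamma}$. So Axiom~3
holds if $\deg\nu=\prod_el_e$. The source and target of $\nu$ have the
same coarse space, and the degree is the ratio of the orders of their
generic automorphism groups. For the target this group is
$\prod_v\mu_r$. By S4, an element $(\zeta_v)$ comes from the source
exactly when $(\zeta_v/\zeta_{v'})^{r/l_e}=1$ for each edge
$e=\{v,v'\}$. As $\Gamma$ is a forest, these conditions define a
subgroup of index $\prod_el_e$.
\end{proof}

\subsection{The string equation and two-point functions}

Lemma~\ref{lm:forget}, M3, and the projection formula, together with
\eqref{eq:three} for the quadratic terms, give the \emph{string
equation}
\begin{equation}\label{eq:string}
\partial_1F=\frac12\sum_jT_jT_{r-j}+\sum_{k\ge1}T_{k+r}\,\partial_kF .
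\end{equation}

Put $y_j=F_{1,r-j}$ for $1\le j<r$, so that $\overline y_j=T_j$. For
$Q\in A((p^{-1}))$, let $Q(y)$ be the result of the substitution
$T_j\mapsto y_j$, with $p$ kept as an independent variable. The next
lemma is the constitutive relation of Dijkgraaf and Witten \cite{DW}.

\begin{lm}\label{lm:two}
For all $k,l\ge1$ we have $F_{k,l}=\Fb_{k,l}(y)$.
\end{lm}

\begin{proof}
By \eqref{eq:trrF}, the derivations
$\partial_{h+r}-\sum_jF_{h,r-j}\,\partial_j$, for $h\ge1$, kill all
second derivatives of $F$. Hence they kill $R=F_{k,l}-\Fb_{k,l}(y)$.
Suppose that $R\ne0$, and let $R_d$ be its part of lowest degree $d$ in
the variables $T_{r+1},T_{r+2},\dots$. Then $d\ge1$, since
$\overline R=0$. But the terms of degree $d-1$ in our equations say
that $\partial_{h+r}R_d=0$ for all $h\ge1$, a contradiction.
\end{proof}

\section{Gelfand-Dickey hierarchies and the generalized Witten conjecture}

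In this section we recall the semiclassical hierarchy, normalized as in
\cite[\S7.1]{JKV}, and prove the main theorem.

\subsection{The semiclassical hierarchy and its potential}

Let $x=T_1$, and let $\{P,Q\}=P'\,\partial_xQ-Q'\,\partial_xP$. The
\emph{semiclassical limit of $\KdV_r$} is the system
\begin{equation}\label{eq:kdv}
\partial_k\cl=\kappa_k\bigl\{(\cl^{k/r})_+,\cl\bigr\},
\qquad \cl=p^r-\sum_{m=0}^{r-2}u_mp^m,
\end{equation}
for functions $u_m$ of the variables $T_k$ with $r\nmid k$.\footnote{In
the notation of \cite{JKV}, $\kappa_{ra+m+1}=k_{a,m}/r$. The polynomial
part is written there in the full hierarchy and is left implicit in its
limit.} Set
\begin{equation}\label{eq:v}
v_{j-1}=-\frac rj\res\cl^{j/r},\qquad 1\le j<r .
\end{equation}
Then $v_{j-1}$ is $u_{r-1-j}$ plus a polynomial in the $u_m$ with
$m>r-1-j$, so the $v$'s and the $u$'s determine each other
polynomially.

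\begin{df}
A \emph{potential} of the hierarchy is a formal power series $\Psi_0$
in the $T_k$ with $r\nmid k$ such that $\Psi_0(0)=0$, the string
equation \eqref{eq:string} holds for $\Psi_0$, and the functions
$v_{j-1}=\partial_1\partial_j\Psi_0$ define a solution of
\eqref{eq:kdv}.
\end{df}

Uniqueness of the potential is taken as known in \cite{JKV}. We include
the argument for completeness.

\begin{lm}\label{lm:unique}
There is at most one potential.
\end{lm}

\begin{proof}
The string equation gives $\overline v_{j-1}=T_{r-j}$. The evolution
equations \eqref{eq:kdv} determine all Taylor coefficients of the $v$'s
from these initial values. So the difference $R$ of two potentials
satisfies $\partial_1^2R=0$ and $\partial_1R=SR$, where
$S=\sum T_{k+r}\partial_k$. As $S$ commutes with $\partial_1$, we get
$S^2R=0$.

Now $S$ is injective on series without constant term. Indeed, it is
homogeneous for the grading $\deg T_k=k$, so it suffices to consider a
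nonconstant polynomial $f$. If $k$ is the largest index occurring in
$f$, then $\partial_{k+r}Sf=\partial_kf\ne0$. Neither $SR$ nor $R$ has
a constant term, and hence $R=0$.
\end{proof}

\subsection{The generalized Witten conjecture in genus zero}

\begin{thm}[Jarvis, Kimura, and Vaintrob]\label{thm:main}
For every $r\ge2$ there exists a genus-zero $r$-spin virtual class
satisfying Axioms 1--5. Its large phase space potential $\Phi_0$ is the
potential $\Psi_0$ of the semiclassical limit of the $\KdV_r$
hierarchy.
\end{thm}

\begin{proof}
The class exists by Theorem~\ref{thm:class}. Its potential $\Phi_0=F$
vanishes at the origin and satisfies \eqref{eq:string}. Put $\cl=L(y)$.
By Proposition~\ref{prop:flat}, the functions \eqref{eq:v} attached to
$\cl$ are
\[
v_{j-1}=y_{r-j}=\partial_1\partial_jF .
\]
By Proposition~\ref{prop:powers}, $\kappa_k(\cl^{k/r})_+=P_k(y)$. Using
the chain rule, then \eqref{eq:key}, and then Lemma~\ref{lm:two}, we
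find
\begin{align*}
\{P_k(y),\cl\}
&=\sum_{l=1}^{r-1}
\bigl(P_k'\,\partial_lL-L'\,\partial_lP_k\bigr)(y)\;\partial_xy_l\\
&=\sum_j(\partial_jL)(y)\sum_{l=1}^{r-1}
(\partial_l\Fb_{k,r-j})(y)\;\partial_xy_l\\
&=\sum_j(\partial_jL)(y)\;\partial_xF_{k,r-j}.
\end{align*}
Since $\partial_xF_{k,r-j}=\partial_ky_j$, the last sum is
$\partial_k\cl$. This is \eqref{eq:kdv}. So $F$ is a potential of the
hierarchy, and by Lemma~\ref{lm:unique} it is the only one.
\end{proof}

The base of the versal deformation of $A_{r-1}$ is the space of
polynomials $L=p^r-\sum_{m\le r-2}u_mp^m$. Its Frobenius structure
\cite{Du}, in our normalization, is the following. The tangent space is
identified with the algebra $\nc[p]/(L')$ by
$\partial\mapsto-\partial L$, the metric is $(f,g)=r\res(fg/L')$, and
the grading gives $u_m$ the weight $r-m$. The $r$-spin Frobenius
structure has the same grading as $A$, the metric $\delta_{k+l,r}$, and
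the product $\partial_k\cdot\partial_l=\sum_j\Fb_{k,l,r-j}\,\partial_j$.

\begin{crl}
The $r$-spin Frobenius manifold is isomorphic to the base of the versal
deformation of the singularity $A_{r-1}$.
\end{crl}

\begin{proof}
We argue as in \cite[\S4]{Bu}. By Proposition~\ref{prop:flat}, the Lax
function defines a graded polynomial isomorphism
$(T_1,\dots,T_{r-1})\mapsto(u_0,\dots,u_{r-2})$. By \eqref{eq:mixed},
it sends $\partial_j$ to $P_j'$, and in particular $\partial_1$ to $1$.
For $k,l<r$, equation \eqref{eq:key} gives
\[
P_k'P_l'\equiv\sum_j\Fb_{k,l,r-j}\,P_j'\pmod{L'},
\]
so the products agree. As $P_j'$ is monic of degree $j-1$, we have
$r\res(P_j'/L')=\delta_{j,r-1}$. Hence
$(P_k',P_l')=\Fb_{k,l,1}=\delta_{k+l,r}$, and the metrics agree.
\end{proof}

\begin{rem}
The proof is confined to genus zero. It uses the vanishing in
Lemma~\ref{lm:concave} to define the extended class, and the relation
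M2 to obtain \eqref{eq:wdvv}. For higher genus we refer to \cite{FSZ}.
\end{rem}

\end{document}
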